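\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ddb}{\partial\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Special metrics on Endo--Pajitnov manifolds]{Pluriclosed and astheno-K\"ahler metrics on Endo--Pajitnov manifolds by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciulic\u a, Otiman and Stanciu characterized the Endo--Pajitnov manifolds that carry a pluriclosed or an astheno-K\"ahler metric in terms of the eigenvalues of the defining matrix. We give a one-page proof, which applies Stokes' theorem to two explicit forms. It treats both kinds of metric at once, does not assume that the matrix is diagonalizable, and uses neither a Lie group structure nor averaging. The original theorem also lists an arithmetic and a cohomological condition. We show that, as stated, these are not equivalent to the others, and we prove corrected versions.
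\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. Let $M\in\mathrm{SL}(2n+1,\Z)$ have characteristic polynomial $P_M$ and eigenvalues, listed with multiplicity,
\[
\alpha,\ \beta_1,\dots,\beta_n,\ \bar\beta_1,\dots,\bar\beta_n,
\qquad \alpha>0,\quad \alpha\ne1,\quad \Im\beta_j>0 .
\]
Thus
\begin{equation}\label{det}
\alpha\,|\beta_1|^2\cdots|\beta_n|^2=1 .
\end{equation}
Let $v_0$ be a real eigenvector for $\alpha$. Let $v_1,\dots,v_n$ be a basis of the sum of the generalized eigenspaces of the $\beta_j$, and let $R$ be the matrix of $M$ on this subspace. Since $M$ is similar to $\alpha\oplus R\oplus\bar R$, it is diagonalizable over $\C$ if and only if $R$ is. The rows of the matrix $(v_0\ v_1\ \cdots\ v_n)$ generate a lattice $L\subset\R\times\C^n$.

Let $\HH$ be the upper half-plane. The \emph{Endo--Pajitnov manifold} $X=T_M$ is the quotient of $\HH\times\C^n$ by the group generated by the translations in $L$ and the map
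\[
g(w,z)=(\alpha w,R^Tz).
\]
It is a compact complex manifold of dimension $n+1$, diffeomorphic to the mapping torus of $M^T$ acting on $\R^{2n+1}/\Z^{2n+1}$ \cite[Section 2]{EP}. A Hermitian metric on $X$, identified with its positive $(1,1)$-form $\omega$, is \emph{pluriclosed} if $\ddb\omega=0$ and \emph{astheno-K\"ahler} if $\ddb\omega^{n-1}=0$.

\subsection*{Results}
The main theorem of Ciulic\u a, Otiman and Stanciu \cite[Section 5]{COS} asserts that the following are equivalent when $M$ is diagonalizable. (We refer to the arXiv version throughout.)
\begin{enumerate}
\item[(1)] $X$ admits a pluriclosed metric.
\item[(2)] There is an index $j_0$ with $\alpha|\beta_{j_0}|^2=1$ and $|\beta_j|=1$ for all $j\ne j_0$.
\item[(3)] $X$ admits an astheno-K\"ahler metric.
\item[(4)] $P_M=f_0h$ in $\Z[t]$, with $f_0$ a monic cubic and $h$ self-reciprocal.
\item[(5)] $b_2(X)=n-1$.
\end{enumerate}
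A companion theorem in the same section shows that (1) forces $M$ to be diagonalizable. Our main purpose is a short proof of the following statement, which contains both that theorem and the equivalence of (1), (2) and (3).

\begin{theorem}\label{A}
For every $M$ as above, each of \textup{(1)} and \textup{(3)} is equivalent to
\begin{enumerate}
\item[$(2^*)$] $M$ is diagonalizable and \textup{(2)} holds.
\end{enumerate}
In that case a single metric satisfies $\ddb\omega^k=0$ for all $k\ge1$.
\end{theorem}

The remaining part of the assertion in \cite{COS} cannot be proved as stated, because neither (4) nor (5) is equivalent to (2). The next theorem gives replacements that are valid for every $M$. Write $X_k$ for the $k$-fold cyclic cover of $X$, that is, the mapping torus of $(M^T)^k$.

\begin{theorem}\label{B}
For every $M$ as above, $(2^*)$ is equivalent to each of the following.
\begin{enumerate}
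\item[$(4^*)$] $M$ is diagonalizable and $P_M=f_0h$ in $\Z[t]$, with $f_0$ a monic cubic and $h$ a product of cyclotomic polynomials.
\item[$(5^*)$] $b_1(X_k)=2n-1$ for some $k\ge1$.
\end{enumerate}
\end{theorem}

We also determine what is true of (4) and (5) themselves. Consider the condition
\begin{equation}\tag{G}
\beta_j\bar\beta_k\ne1\quad\text{whenever } j\ne k .
\end{equation}
By \eqref{det}, it is automatic when $n=2$.

\begin{theorem}\label{C}
Let $M$ be diagonalizable.
\begin{enumerate}
\item[(a)] If \textup{(2)} holds, then \textup{(4)} holds, and \textup{(5)} is equivalent to \textup{(G)}.
\item[(b)] If \textup{(G)} holds, then \textup{(1)--(5)} are all equivalent.
\item[(c)] Apart from $(2)\Rightarrow(4)$, each implication between two of \textup{(2), (4), (5)} fails for some diagonalizable $M$.
\end{enumerate}
\end{theorem}

So every implication asserted in the main theorem of \cite{COS} is either proved or refuted below.

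\subsection*{Earlier proofs}
The proof in \cite{COS} first realizes $X$ as a solvmanifold, using a logarithm of $R$, and derives the structure equations. It then averages, following Belgun \cite{Bel}, to reduce to left-invariant forms. It computes $dd^c$ of an unknown invariant $(1,1)$-form and, separately, of an unknown invariant $(n-1,n-1)$-form. In the pluriclosed case, Jordan blocks are excluded by inspecting the entries of the resulting matrix equation.

The Lie algebra involved is almost abelian. Pluriclosed metrics on such algebras were characterized by Arroyo and Lafuente \cite[Section 4]{AL}. Mainenti and Moroianu \cite{MM} recently classified the almost abelian algebras that carry a $dd^c$-closed transverse $(p,p)$-form. Their result applies to many more manifolds than ours. Combined with the solvmanifold structure and averaging, it also shows that (3) forces diagonalizability, so we do not claim the statement of Theorem~\ref{A} as new. These approaches likewise pass to the Lie algebra, compute its differential, and then analyse an equation for an unknown positive form.

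\subsection*{What is new}
Our proof of Theorem~\ref{A} removes all of those steps. The unknown metric is never averaged and no equation for its coefficients is written down. It is only integrated against two explicit forms. The first determines the moduli of the eigenvalues, and the second excludes Jordan blocks. The computation consists of differentiating $y^s$ and $y^s\log y$ twice. The pluriclosed and astheno-K\"ahler cases are two instances of one lemma. The corrections in Theorems~\ref{B} and~\ref{C} also appear to be new.

The principle that a positive $\ddb$-exact form obstructs such metrics is standard. See Jost and Yau \cite{JY}, Egidi \cite{Eg}, and Sferruzza and Tomassini \cite{ST}, and compare \cite[Proposition 4]{ADOS} for Oeljeklaus--Toma manifolds. Our contribution is the choice of test forms, which makes this obstruction sharp for every $M$. The metric in the existence proof is the one in \cite{COS}. The use of reciprocal roots and of the mapping torus sequence in Section~3 also follows \cite{COS}. No result of \cite{COS}, \cite{AL} or \cite{MM} is used.

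\section{Proof of Theorem \ref{A}}

Put $y=\Im w$ and $\kappa=i\,dw\wedge d\bar w/(4y^2)$. Let $\psi$ be a form on $\HH\times\C^n$ whose coefficients depend only on $y$. It is invariant under $L$, so it descends to $X$ as soon as $g^*\psi=\psi$. For example, $\kappa$ descends. Since $\partial_w\partial_{\bar w}$ acts on functions of $y$ as $\frac14\,d^2/dy^2$, we have
\begin{equation}\label{ddb}
i\ddb\psi=\kappa\wedge y^2\psi'',
\end{equation}
where primes denote differentiation of the coefficients in $y$.

Define the \emph{weight} of $\lambda\in\C^*$ to be the real number $s$ with $\alpha^s|\lambda|^2=1$. Let $s_j$ be the weight of $\beta_j$. By \eqref{det}, $s_1+\dots+s_n=1$. Hence
\begin{equation}\label{wt}
\text{(2) holds}\iff s_j\in\{0,1\}\text{ for all }j .
\end{equation}
Let $E_q$ be the space of $(q,0)$-forms in $dz_1,\dots,dz_n$ with constant coefficients. It is preserved by $g^*$, which acts on $E_1$ with matrix $R$.

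\begin{lemma}
Let $1\le q\le n-1$, and let $\omega$ be a Hermitian metric on $X$ with $\ddb\omega^{n-q}=0$. Then every eigenvalue of $g^*$ on $E_q$ has weight $0$ or $1$, and $g^*$ is diagonalizable on $E_q$.
\end{lemma}

\begin{proof}
By Stokes' theorem, every complex $(q,q)$-form $\chi$ on $X$ satisfies
\begin{equation}\label{stokes}
\int_X i\ddb\chi\wedge\omega^{n-q}=\int_X\chi\wedge i\ddb\omega^{n-q}=0 .
\end{equation}

\emph{Eigenvalues.} Let $0\ne\sigma\in E_q$ satisfy $g^*\sigma=\lambda\sigma$, and let $s$ be the weight of $\lambda$. Since $g^*y=\alpha y$, the form
\[
\psi=i^{q^2}y^s\,\sigma\wedge\bar\sigma
\]
descends to $X$. Moreover
\[
I:=\int_X\kappa\wedge\psi\wedge\omega^{n-q}>0 .
\]
Indeed, with $\phi=dw\wedge\sigma\ne0$, the integrand is $\frac14y^{s-2}\,i^{(q+1)^2}\phi\wedge\bar\phi\wedge\omega^{n-q}$. In a unitary coframe one sees that this is a positive multiple of $|\phi|_\omega^2\,\omega^{n+1}$.

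By \eqref{ddb}, $i\ddb\psi=s(s-1)\,\kappa\wedge\psi$. So \eqref{stokes} gives $s(s-1)I=0$, and $s\in\{0,1\}$.

\emph{Jordan blocks.} Suppose that $g^*$ is not diagonalizable on $E_q$. Then we can choose $\lambda$ and $\sigma$ as above with $\sigma$ in the image of $g^*-\lambda$. Since $\lambda\log\alpha\ne0$, there is $\tau\in E_q$ with
\[
g^*\tau=\lambda\bigl(\tau-(\log\alpha)\,\sigma\bigr).
\]
As $g^*\log y=\log y+\log\alpha$, the map $g^*$ multiplies $\tau+(\log y)\sigma$ by $\lambda$. Therefore
\[
\chi=i^{q^2}y^s\,\bigl(\tau+(\log y)\,\sigma\bigr)\wedge\bar\sigma
\]
descends to $X$. For $s\in\{0,1\}$ we have $(y^s)''=0$ and $y^2(y^s\log y)''=(2s-1)y^s$. So \eqref{ddb} gives $i\ddb\chi=\pm\,\kappa\wedge\psi$, and \eqref{stokes} gives $I=0$. This is a contradiction.
\end{proof}

\noindent$(3)\Rightarrow(2^*)$. Apply the Lemma with $q=1$ and use \eqref{wt}.

\medskip
\noindent$(1)\Rightarrow(2^*)$. Apply the Lemma with $q=n-1$. The wedge product $E_1\times E_{n-1}\to E_n$ is a perfect pairing, so in the dual basis $g^*$ acts on $E_{n-1}$ with matrix $(\det R)(R^T)^{-1}$. Hence $R$ is diagonalizable, and the weights $1-s_j$ of the eigenvalues $(\det R)/\beta_j$ lie in $\{0,1\}$. Now use \eqref{wt}.

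\medskip
\noindent$(2^*)\Rightarrow(1),(3)$. After a linear change of the coordinates $z$ and a renumbering, $g^*z_j=\beta_jz_j$ and $j_0=1$. Put
\[
\mu=i\,dz_1\wedge d\bar z_1,\qquad \nu=\sum_{j\ge2}i\,dz_j\wedge d\bar z_j,\qquad \omega=\kappa+y\mu+\nu .
\]
The form $\omega$ is positive and $g$-invariant, so it is a Hermitian metric on $X$. Since $\mu^2=0$, each term of $\omega^k$ either contains $dw$ or is affine in $y$. By \eqref{ddb}, $\ddb\omega^k=0$ for every $k\ge1$. \qed

\section{The arithmetic and cohomological conditions}

We use three standard facts.

First, let $F\in\Z[t]$ be irreducible, and suppose that $\lambda$ and $1/\lambda$ are both roots of $F$. Then $F$ divides $t^{\deg F}F(1/t)$, so the set of roots of $F$ is closed under inversion.

Second, by Kronecker's theorem \cite{Kr}, a monic irreducible integer polynomial whose roots all lie on the unit circle is cyclotomic.

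Third, the mapping torus $Z$ of a homeomorphism $f\colon T\to T$ has an exact sequence
\[
H_j(T)\xrightarrow{\,1-f_*\,}H_j(T)\longrightarrow H_j(Z)\longrightarrow H_{j-1}(T)\xrightarrow{\,1-f_*\,}H_{j-1}(T)
\]
\cite[Example 2.48]{Ha}. For our torus, $H_j(T;\C)=\Lambda^j\C^{2n+1}$. Since $1$ is not an eigenvalue of $M$, counting dimensions gives
\begin{equation}\label{betti}
b_1(X_k)=1+\dim\ker(M^k-1),\qquad b_2(X)=\dim\ker(\Lambda^2M-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
$(2^*)\Rightarrow(4^*)$. Let $F$ be a monic irreducible factor of $P_M$ with a root $\lambda$ of modulus $1$. Then $1/\lambda=\bar\lambda$ is also a root, so the roots of $F$ are closed under inversion. Inversion changes the sign of the weight. The roots of $P_M$ have weights $0$, $1$ and $-2$, the last being the weight of $\alpha$. So all roots of $F$ have weight $0$, and $F$ is cyclotomic. The product $h$ of these factors, taken with multiplicity, has degree $2n-2$. Thus $f_0=P_M/h$ is a monic cubic.

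$(4^*)\Rightarrow(5^*)$. Choose $k$ so that all roots of $h$ are $k$-th roots of unity. The roots of $f_0$ are $\alpha$ and a pair $\beta,\bar\beta$, and $\alpha|\beta|^2=1$ by \eqref{det}. None of these three has modulus $1$. As $M$ is diagonalizable, $\dim\ker(M^k-1)=2n-2$. Now use \eqref{betti}.

$(5^*)\Rightarrow(2^*)$. By \eqref{betti}, the subspace $\ker(M^k-1)\subset\C^{2n+1}$ has dimension $2n-2$. It is stable under conjugation. Since $t^k-1$ has simple roots, it has a basis of eigenvectors of $M$, with eigenvalues of modulus $1$. The three remaining eigenvalues of $M$ are $\alpha$ and a non-real pair $\beta,\bar\beta$, and $\alpha|\beta|^2=1$ by \eqref{det}. So (2) holds. These three eigenvalues are distinct and lie off the unit circle, so their eigenvectors complete an eigenbasis of $\C^{2n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The map $\Lambda^2M$ is diagonalizable, and its eigenvalues are the products of pairs of eigenvalues of $M$. The products $\alpha\beta_j$ and $\beta_j\beta_k$ have argument in $(0,2\pi)$, so neither they nor their conjugates equal $1$. Hence \eqref{betti} gives
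\begin{equation}\label{b2}
b_2(X)=\#\{j:|\beta_j|=1\}+\#\{(j,k):j\ne k,\ \beta_j\bar\beta_k=1\}.
\end{equation}
By \eqref{det}, the first term equals $n-1$ exactly when (2) holds. The second term vanishes exactly when (G) holds.

\smallskip
(a) Assume (2). The factor $h$ found in the proof of Theorem~\ref{B} is $\prod_{j\ne j_0}\bigl(t^2-2(\Re\beta_j)t+1\bigr)$, which is self-reciprocal. So (4) holds. By \eqref{b2}, (5) is equivalent to (G).

\smallskip
(b) Assume (G). Then \eqref{b2} gives $(2)\Leftrightarrow(5)$. By (a) and Theorem~\ref{A}, it remains to prove $(4)\Rightarrow(2)$. The cubic $f_0$ has a real root, so after renumbering its roots are $\alpha,\beta_1,\bar\beta_1$. For $j\ge2$, the number $1/\bar\beta_j$ is a root of $h$ with positive imaginary part, so it equals some $\beta_k$. By (G), $k=j$, that is, $|\beta_j|=1$. Now \eqref{det} gives (2).

\smallskip
(c) In each example below, $M$ is the block diagonal matrix formed by the companion matrices of the displayed factors. Each block has determinant $1$ and simple eigenvalues, so $M$ is diagonalizable and lies in $\mathrm{SL}(2n+1,\Z)$. The polynomials $t^3+t-1$ and $t^7+t-1$ are increasing on $\R$, and each has a single real root $\alpha\in(0,1)$. The other factors have no real roots. The root $\beta_1$ of $t^3+t-1$ has modulus $\alpha^{-1/2}\ne1$ and real part $-\alpha/2\ne0$. In the first two examples $\beta_2$ and $\beta_3$ are purely imaginary, so $\beta_1$ contributes nothing to \eqref{b2}.

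\smallskip
\emph{Example 1:} $P_M=(t^3+t-1)(t^2+1)(t^2+1)$, with $n=3$. This matrix appears in \cite{COS}. Here $\beta_2=\beta_3=i$, so (2) and (4) hold. But \eqref{b2} gives $b_2(X)=2+2=4$, so (5) fails.

\smallskip
\emph{Example 2:} $P_M=(t^3+t-1)(t^4+3t^2+1)$, with $n=3$. Here $\beta_2=i\varphi$ and $\beta_3=i/\varphi$, where $\varphi=(1+\sqrt5)/2$. Condition (4) holds, and so does (5), since \eqref{b2} gives $b_2(X)=0+2=2$. But no eigenvalue has modulus $1$, so (2) fails. By Theorem~\ref{A}, $X$ has neither a pluriclosed nor an astheno-K\"ahler metric.

\smallskip
\emph{Example 3:} $P_M=(t^7+t-1)(t^2+1)(t^2+1)$, with $n=5$. The first factor is irreducible, because its reduction modulo $2$ has no root in $\mathbb F_4$ or $\mathbb F_8$. So $P_M$ has no cubic factor, and (4) fails. No two roots of the first factor have product $1$, since otherwise $1/\alpha$ would be a second real root. Also $\pm i$ are not among its roots. Thus \eqref{b2} gives $b_2(X)=2+2=4$, and (5) holds.

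\smallskip
Example 1 refutes $(2)\Rightarrow(5)$ and $(4)\Rightarrow(5)$. Example 2 refutes $(4)\Rightarrow(2)$ and $(5)\Rightarrow(2)$. Example 3 refutes $(5)\Rightarrow(4)$.
\end{proof}

\end{document}
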